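# Inverse-chirp signals at strong self-interaction: running scalar charge and saturation in stellar collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how scalar self-interaction modifies the gravitational wave signal of a collapsing star in massive scalar-tensor gravity. We follow the field with the non-linear flat-space Klein-Gordon equation from a sphere of radius $R$, small compared with the Compton wavelength, to arbitrarily large distances. For even polynomial potentials with non-negative coefficients, and without assuming weak coupling, we prove that the signal is an inverse chirp and compute its amplitude and phase with a controlled error. At leading logarithmic order, a quartic coupling $\lambda_1$ reduces the signal of a newly formed charge $Q$ at frequency $\Omega$ by the factor $[1+2\lambda_1\omega_*^2Q^2\ln(1/\Omega R)]^{-1/2}$, where $\omega_*$ is the Compton frequency. We obtain a necessary and sufficient condition for the signal to be insensitive to self-interaction. At strong quartic coupling, the amplitude saturates at a value independent of the star's charge.

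## 1. Introduction

Gravitational wave (GW) observations test general relativity in a regime where alternative theories may depart from it substantially. A well-studied example is the *spontaneous scalarisation* of neutron stars in scalar-tensor (ST) gravity [1]. A star that gains or loses its scalar charge emits monopole radiation. If the scalar is massive, dispersion stretches this burst into a long-lived *inverse chirp* [2, 3], which is a target for continuous-wave searches [4].

The influence of self-interaction on these signals has been explored numerically. Cheong and Li [5] found that a quartic term suppresses the signal, most strongly at low frequencies. Rosca-Mead, Moore, Agathos and Sperhake [6] found the signal to be robust unless the dimensionless quartic, sextic or octic coefficient exceeds about $10^5$, $10^7$ or $10^8$. They checked the propagation from $7\times10^4$ km to $6\times10^7$ km and gave an order-of-magnitude argument for larger distances. Cubic terms were studied in [7]. In a systematic survey, Asakawa and Sekiguchi [8] fitted the suppressed quartic spectra with a power law of index $0.65$, which they found to be insensitive to the parameters of the theory and the star.

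On the analytic side, the screening and logarithmic running of a *static* charge by a quartic term are known [9–11]. Brax and Bruyère [12] obtained the corresponding renormalisation group equation for binaries, as well as tail effects at lowest order in the coupling. For the source-free cubic Klein-Gordon equation, large solutions are known to approach free waves [13], but that theorem does not supply a formula for the outgoing wave.

Here we derive such a formula for a time-dependent source and prove an error bound. The result includes all orders in the self-interaction and covers the whole exterior, including the strongly non-linear region near the star. We are not aware of an earlier result of this kind.

Section 2 introduces the equations. Section 3 states the results and compares them with published simulations. The proofs are given in Sec. 4, and we conclude in Sec. 5. We set $c=G=1$.

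## 2. Formalism

We take the Einstein-frame potential of [6],

$$
V(\varphi)=\frac{\omega_*^2\varphi^2}{2}\Big(1+\sum_{j=1}^n\frac{\lambda_j\varphi^{2j}}{j+1}\Big),\qquad \omega_*=\frac{\mu}{\hbar},\qquad\lambda_j\ge0 .
$$

As in the propagation studies [5–8], we assume spherical symmetry and neglect matter and curvature outside some radius $R$. In our case $R$ lies well inside the Compton wavelength. The interior is not modelled. It enters through the value $q(t)$ of $\sigma=r\varphi$ at $r=R$, which we call the charge.

We measure lengths and times in units of $R$, and $\sigma$ in units of $Q=\sup|q|$. Define

$$
m=\omega_*R,\qquad g_j=\lambda_jm^2(Q/R)^{2j},\qquad g=\sum_j g_j,\qquad x=r-1,\qquad u=t-x .
$$

The exterior problem is then

$$
\sigma_{tt}-\sigma_{rr}+m^2\sigma+N(\sigma,r)=0,\qquad N=\sum_j g_j\frac{\sigma^{2j+1}}{r^{2j}},\qquad \sigma(t,1)=q(t). \tag{1}
$$

For constant $q$, let $S(r;q)$ be the static solution that decays at infinity. It exists and is unique because the static energy is coercive and strictly convex. It is odd in $q$, and smooth in $q$ by the implicit function theorem. We define the running charge and running coupling by

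$$
\mathcal Q(r;q)=e^{mx}S(r;q),\qquad \varepsilon(r;q)=\sum_jg_jS^{2j}r^{2-2j}.
$$

A bar, as in $\bar S$ or $\bar\varepsilon$, denotes the value at $q=1$.

Our Fourier convention is $\tilde\sigma=\int e^{i\omega t}\sigma\,dt$, and $k=\sqrt{\omega^2-m^2}$. A distant observer measures the spectral amplitude

$$
\mathcal A(\omega)=\lim_{r\to\infty}(-i\omega)\,e^{-ikx}\,\tilde\sigma(\omega,r),\qquad\omega>m. \tag{2}
$$

Without self-interaction, $\mathcal A=\int e^{i\omega t}\dot q\,dt$.

## 3. Models and results

We consider smooth histories $q(t)$ for which the field is static at $t\le0$. For an arbitrarily large constant $K$, we assume

$$
g\le K,\qquad \int|\ddot q|\,dt\le K,\qquad \int_{\{|q|\le y\}}|\dot q|\,dt\le Ky\quad(0<y\le1). \tag{3}
$$

The last condition holds if $q$ has at most $K/2$ monotonic stages. Their durations and separations may be arbitrarily long. Prompt scalarisation, slow accretion and later descalarisation are therefore all admitted.

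Throughout, $\lesssim$ and $O(\cdot)$ involve constants depending only on $K$ and $n$. We define the *radiative charge*

$$
Z(\omega;q)=q-\int_1^\infty\psi\,N\big(S(r;q),r\big)\,dr,\qquad \psi=e^{i\omega x}\,\frac{\sin kx}{k}. \tag{4}
$$

It requires only the static solution. Our main result is that the non-linear signal is the linear one with $q$ replaced by $Z$.

**Theorem 1.** *There is $m_0(K,n)>0$ such that the following holds for $0<m\le m_0$.*

*(i) On every compact frequency band in $(m,\infty)$, the limit (2) exists in $L^2$. The band-passed signal at $x=d$ differs from the inverse chirp*

$$
\sqrt{\frac{2k^3}{\pi m^2d}}\;\mathrm{Re}\Big[\frac{\mathcal A(\Omega)}{\Omega}\,e^{-im\sqrt{t^2-d^2}+i\pi/4}\Big],\qquad \Omega=\frac{m}{\sqrt{1-d^2/t^2}}, \tag{5}
$$

*by an amount that tends to zero in $L^2(dt)$ as $d\to\infty$. Here $k=k(\Omega)$, and (5) is set to zero unless $t>d$ and $\Omega$ lies in the band.*

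*(ii) Let*

$$
\mathcal A_0(\omega)=\int e^{i\omega t}\,\frac{d}{dt}Z\big(\omega;q(t)\big)\,dt .
$$

*For every $m\le\Omega\le1$,*

$$
\Big[\frac1\Omega\int_\Omega^{2\Omega}\frac{k^2}{\omega^2}\,|\mathcal A-\mathcal A_0|^2\,d\omega\Big]^{1/2}
\lesssim\ \bar S\,\bar\varepsilon\,\Big[\bar\varepsilon+\Big(\frac m\Omega\Big)^{1/4}\Big]+g\,\Omega^{1/4}, \tag{6}
$$

*where $\bar S$ and $\bar\varepsilon$ are evaluated at $r=1/\Omega$. At this radius $\bar\varepsilon\lesssim\min\{g,\,1/\ln(e/\Omega)\}$.*

The expansion parameter is thus the coupling at a distance of one reduced wavelength. It is small at low frequencies even when $g$ is large. In this regime $Z$ can be evaluated.

**Theorem 2.** *Let $2m\le\omega\le1$ and $0<|q|\le1$. Evaluate $\mathcal Q$ and $\varepsilon$ at $r=1+1/\omega$, and put $\Lambda=\ln(1+1/\omega)$ and $\zeta=\varepsilon+(m/\omega)^{1/4}$. With Euler's constant $\gamma$,*

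$$
Z=\mathcal Q\Big[1+\Big(\gamma+\ln2-\frac{i\pi}{2}\Big)\varepsilon+O(\varepsilon\zeta)\Big]+O\big(g|q|\omega^{1/4}\big), \tag{7}
$$

$$
\frac{q^2}{\mathcal Q^2}=1+2g_1q^2\big[\Lambda+O(\ln(2+\Lambda))\big]+O\Big(\sum_{j\ge2}g_jq^{2j}\Big). \tag{8}
$$

Suppose that $q$ changes from $q_{i-1}$ to $q_i$ in transitions of duration at most $\tau$ at times $t_i$. We show in Sec. 4.5 that $|\partial_qZ|\le2\omega/k$. Hence, for $\omega\ge2m$,

$$
\mathcal A_0=\sum_ie^{i\omega t_i}\big[Z(\omega;q_i)-Z(\omega;q_{i-1})\big]+O(\omega\tau).
$$

At low frequencies, losing a charge therefore produces the mirror image of gaining it, at any coupling.

Now consider a single transition from $0$ to $Q$, in the limit $\Omega\to0$ with $\Omega\ge2m$ and with $K,\tau$ fixed. The following statements hold in the mean-square sense of (6).

*Robustness.* The signal approaches that of the linear theory with the same $q(t)$ if and only if

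$$
g_1\Lambda+\sum_{j\ge2}g_j\to0 .
$$

Sufficiency follows from $|\psi|\le\min(x,1/k)$ and $\bar S\le1$, which give

$$
|Z(\omega;1)-1|\le g_1\ln\Big(1+\frac1k\Big)+\sum_{j\ge2}\frac{g_j}{(2j-1)(2j-2)}. \tag{9}
$$

For necessity, (7) requires $\mathcal Q\to1$. When $\mathcal Q\ge1/2$, integrating the first inequality in (13) below gives $-\ln\mathcal Q\gtrsim g_1\Lambda+\sum_{j\ge2}g_j$.

*Saturation.* If $g_1\Lambda\to\infty$, then (5), (7) and (8) give the chirp amplitude, in physical units,

$$
A\sim\frac{(\Omega^2-\omega_*^2)^{3/4}}{\Omega\,\omega_*^2\,\sqrt{\pi\lambda_1d\,\ln(1/\Omega R)}} . \tag{10}
$$

The charge $Q$ and the coefficients $\lambda_2,\dots,\lambda_n$ have dropped out.

*Spectral shape.* Equation (26) below gives $d\ln\mathcal Q/d\ln\omega=\varepsilon[1+O(\zeta)]+O(g\omega)$. For $\Omega\gg m$, the chirp amplitude therefore has local spectral index $\tfrac12+\varepsilon$, compared with $\tfrac12$ in the linear theory. By (7), its phase is shifted by $-\pi\varepsilon/2$. In saturation $\varepsilon\sim1/(2\Lambda)$, so the index is independent of $\lambda_1$ and drifts logarithmically with frequency.

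For a rough comparison with simulations, take $\mu=10^{-14}$ eV, $R=15$ km and $Q=4$ km. At $k=m$, the right side of (9) is

$$
3\times10^{-7}\lambda_1+5\times10^{-10}\lambda_2+10^{-11}\lambda_3 .
$$

These terms reach one per cent at $\lambda_1\approx3\times10^4$, $\lambda_2\approx2\times10^7$ and $\lambda_3\approx10^9$. Each value is within about an order of magnitude of the onset reported in [6]. The saturated index $\tfrac12+1/(2\Lambda)$ is $0.59$, $0.64$ and $0.70$ at 10, 100 and 300 Hz, compared with the fitted $0.65$ of [8]. These numbers are illustrative, since we have not evaluated $m_0$ or the constants in the remainders.

## 4. Self-interaction and wave propagation

We compare $\sigma$ with the static profile belonging to the retarded charge $q(u)$. The difference is controlled by the weighted null multiplier of Dafermos and Rodnianski [14]. Near the star this multiplier produces a term of the wrong sign, which we bound with a Morawetz identity [15]. Beyond the Compton wavelength we use the linear Green's function and a continuity argument.

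### 4.1 Static profiles

Let a prime denote $\partial_r$, and put

$$
\kappa=-S'/S,\qquad B=S''/S=m^2+\varepsilon/r^2,
$$

with the limiting values at $q=0$. Note that $\mathcal Q'/\mathcal Q=m-\kappa$.

**Lemma 1.** *For $|q|\le1$,*

$$
m\le\kappa\le m+\frac\varepsilon r,\qquad 2\kappa^2\le B+m^2,\qquad\kappa'=\kappa^2-B\le0,\qquad|\partial_q\kappa|\lesssim1, \tag{11}
$$

$$
0<mS_q\le-S_{rq}\le\Big[m+(2n+1)\frac{\varepsilon}{r}\Big]S_q,\qquad \int S_q\big(r;q(t)\big)|\dot q|\,dt\le K\bar S(r). \tag{12}
$$

*For $1\le r\le\rho\le1/m$ and any fixed $\theta>0$,*

$$
\kappa-m\gtrsim\frac\varepsilon r,\qquad\varepsilon(r)\lesssim\frac1{\ln(er)},\qquad |S(r)|\lesssim|S(\rho)|\Big(\frac\rho r\Big)^\theta,\qquad \varepsilon(r)\lesssim\varepsilon(\rho)\Big(\frac\rho r\Big)^\theta+\frac g{r^2}. \tag{13}
$$

*Proof.* Take $q>0$. By the maximum principle, $S$ and $S_q$ are positive. Each is a decaying solution of $y''=(m^2+W)y$, with $W=\varepsilon/r^2$ and $W=N_\sigma\le(2n+1)\varepsilon/r^2$, respectively. Such a solution satisfies

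$$
-y'-my=\int_r^\infty e^{-m(r'-r)}\,Wy\,dr' . \tag{14}
$$

Thus $S$, $S_q$ and $\varepsilon$ decrease with $r$, and the first statements in (11) and (12) follow.

Integrating $2S'S''$ from $r$ to infinity gives

$$
S'^2\le m^2S^2+\sum_j\frac{g_jS^{2j+2}}{(j+1)r^{2j}},
$$

so $2\kappa^2\le B+m^2\le2B$. Subtracting the equations $\kappa'=\kappa^2-B$ for two charges and integrating from infinity gives $|\Delta\kappa|\le\int_r^\infty|\Delta B|\,dr'\lesssim|\Delta q|$.

Since $N_\sigma$ increases with $|q|$, the comparison principle shows that $S_q$ decreases with $|q|$. It is therefore a positive superposition of indicator functions of the sets $\{|q|\le y\}$. By (3), the integral in (12) is at most $K\int_0^1S_q\,dq=K\bar S$.

For $r\le2/m$ we have $\kappa\lesssim1/r$. Hence $S$ and $\varepsilon$ change by bounded factors on $[r,2r]$ when $r\le1/m$, and (14) gives $\kappa-m\gtrsim\varepsilon/r$. It follows that $-\varepsilon'\ge2\kappa\varepsilon\gtrsim\varepsilon^2/r$, which integrates to the second bound in (13). Then $\int_r^\rho\kappa\,dr'\le C_\theta+\theta\ln(\rho/r)$, which is the third. The fourth follows from $g_1S^2\le\varepsilon\le g_1S^2+g/r^2$. ∎

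### 4.2 Deviation from the retarded profile

Let $\chi$ be a smooth function with values in $[0,1]$, equal to one for $r\le1$ and zero for $r\ge2$. The energy

$$
E=\int_1^\infty\Big[\tfrac12(\sigma_t-\chi\dot q)^2+\tfrac12\sigma_r^2+\tfrac12m^2\sigma^2+\int_0^\sigma N\,d\sigma\Big]dr
$$

obeys

$$
\dot E=-\ddot q\int\chi(\sigma_t-\chi\dot q)\,dr+\dot q\int\big[\chi'\sigma_r+\chi(m^2\sigma+N)\big]dr\lesssim(|\dot q|+|\ddot q|)(1+E).
$$

By (3) and Gronwall's inequality, $E\lesssim1$, and hence $|\sigma|\lesssim r^{1/2}$. The solution therefore exists and is smooth for all times.

Write $\sigma=S(r;q(u))+w$. Then $w$ vanishes at $r=1$ and for $u\le0$, and

$$
w_{tt}-w_{rr}+m^2w=s-f,\qquad s=-2S_{rq}\,\dot q(u),\qquad f=N(S+w,r)-N(S,r). \tag{15}
$$

By (12), the source satisfies

$$
\int\sup_{r\le r'\le2r}|s(u,r')|\,du\lesssim\Big(m+\frac{\bar\varepsilon(r)}{r}\Big)\bar S(r). \tag{16}
$$

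For $r\le1/m$, define

$$
b(r)=\bar S(r)\big[\bar\varepsilon(r)+(mr)^{1/2}\big]+r^{-1/4}.
$$

From (13), $b\lesssim\bar S$, and $b(r)\lesssim b(\rho)(\rho/r)^{1/4}$ for $r\le\rho$. We write $\|\cdot\|_p$ for the $L^p$ norm in time at fixed radius. The central estimate is the following.

**Proposition 1.** *For sufficiently small $m$,*

$$
\|f(r)\|_2\lesssim r^{-3/2}\,(\bar\varepsilon\,b)\big(\min\{r,1/m\}\big). \tag{17}
$$

The proof ends in Sec. 4.5. We have $f=\partial_wU$, where

$$
U=\sum_j\frac{g_jU_j}{r^{2j}},\qquad U_j=\frac{(S+w)^{2j+2}-S^{2j+2}}{2j+2}-S^{2j+1}w .
$$

By Taylor's formula and homogeneity, $U_j$ is comparable to $w^2(|S|+|w|)^{2j}$. Similarly,

$$
|wf|\lesssim U,\qquad |S\,\partial_SU_j|\lesssim|S|\,w^2(|S|+|w|)^{2j-1}.
$$

Convexity of $\sigma^{2j+2}$ as a function of $\sigma^2$ also gives $U_j\ge S^{2j}w^2/2$.

Let $U'$ be the radial derivative at fixed $w$ and $q$. Then

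$$
-U'=\sum_j\frac{g_j}{r^{2j}}\Big(\frac{2j}{r}U_j+\kappa S\,\partial_SU_j\Big)\ge\frac{2U}r-D,\qquad D:=\kappa\sum_j\frac{g_j}{r^{2j}}|S\,\partial_SU_j|\le c_n\kappa U, \tag{18}
$$

for some $c_n\ge1$. Set

$$
\delta=\frac1{8c_n},\qquad \ell=\frac\delta m,\qquad a=\bar S(\ell).
$$

By (13), there is $r_0(K,n)$ such that, for small $m$, $\bar\varepsilon\le\delta$ on $r\ge r_0$. Hence $D\le U/(4r)$ for $r_0\le r\le\ell$. For $r\ge\ell$ we have $\kappa\le2m$ and $|S|\le ae^{-m(r-\ell)}$.

Until Proposition 1 is proved, all integrals and norms are restricted to $0\le t\le T$. We make the provisional assumption

$$
\|w(r)\|_p\le\Gamma a\,r^{1/p}\qquad(r\ge\ell,\ \ 2\le p\le4n+2). \tag{19}
$$

The constant $\Gamma\ge1$ will be fixed in Sec. 4.5, and no implied constant depends on it before then. By (13), we may take $m$ small enough that $\Gamma^{2n+1}\bar\varepsilon(\ell)\le1$.

Using $\sum_jg_ja^{2j}r^{2-2j}\le\bar\varepsilon(\ell)$ for $r\ge\ell$, we obtain from (19)

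$$
\|f(r)\|_2\lesssim\Gamma^{2n+1}\bar\varepsilon(\ell)\,a\,r^{-3/2}\quad(r\ge\ell),\qquad 
\iint_{r\ge\ell}D\lesssim ma^2\int_\ell^\infty e^{-m(r-\ell)}\frac{dr}r\lesssim ma^2 . \tag{20}
$$

### 4.3 Estimate on outgoing light cones

In this subsection we use coordinates $(u,r)$ and put $\eta=\partial_rw|_u$. Equation (15) becomes

$$
2\eta_u-\eta_r+m^2w+f=s .
$$

For $1\le\rho\le\ell$, multiply by $H\eta$, where $H=\min(r,\rho)^{3/2}$. With $\mathcal U=U+m^2w^2/2$, this gives

$$
\partial_u(H\eta^2)+\partial_r\big[H(\mathcal U-\tfrac12\eta^2)\big]+\tfrac12H'\eta^2-H'\mathcal U-HU'=H\eta s .
$$

The time dependence of the background adds no further term, because $q(u)$ is constant on each cone.

Integrate over $0\le u\le u_1$, $t\le T$. The boundary terms are $\int H\eta^2dr$ on $u=u_1$, and the non-negative integrals of $\eta^2/2$ on $r=1$ and of $H(\mathcal U+\eta^2/2)$ on $t=T$.

Since $w(u,1)=0$, Hardy's inequality gives

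$$
\int_1^{r}r'^{-3/2}w^2dr'\le16\int_1^{r}r'^{1/2}\eta^2dr' . \tag{21}
$$

As $m\rho\le1/8$, the mass term in $H'\mathcal U$ removes at most a quarter of the integral of $H'\eta^2/2$.

By (18), $-H'U-HU'\ge H[U/(2r)-D]$. This is at least $HU/(4r)$ for $r_0\le r\le\ell$. By (20), the negative contribution from $r\ge\ell$ is $O(\rho^{3/2}ma^2)=O(\rho^{1/2}b(\rho)^2)$.

For the source, split the radial integral at $r_i=2^i$ and use (16):

$$
\int\Big(\int Hs^2dr\Big)^{1/2}du\lesssim\sum_i\Big(\frac{H(r_i)}{r_i}\Big)^{1/2}\big[mr_i+\bar\varepsilon(r_i)\big]\bar S(r_i)\lesssim\rho^{1/4}b(\rho).
$$

For $r_i\le\rho$, the last step uses (13) with $\theta<1/8$. For $r_i>\rho$, it uses $\bar\varepsilon(r_i)\le\bar\varepsilon(\rho)$ and $\bar S(r_i)\le\bar S(\rho)e^{-m(r_i-\rho)}$.

Apply the Cauchy-Schwarz inequality on each cone and take the supremum over $u_1$. We obtain

$$
\mathcal E_\rho:=\sup_u\int H\eta^2dr+\iint_{r\le\rho}r^{1/2}(\eta^2+U)\lesssim\rho^{1/2}b(\rho)^2+\mathcal L,\qquad\mathcal L:=\iint_{r\le r_0}D . \tag{22}
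$$

### 4.4 The strongly coupled layer

We now show that $\mathcal L\lesssim1$. Return to coordinates $(t,r)$ and let

$$
v=\sigma-S(r;q(t)).
$$

In this subsection $S$, $\kappa$, $B$, $U$, $f$ and $D$ are evaluated with $q(t)$ and $v$, while $\mathcal L$ and $\mathcal E_\rho$ keep their meaning.

By (12), $|v-w|\le2\bar S$ and $\|v-w\|_1\le Kx\bar S$. Hence $v$ satisfies (19) with $\Gamma+O(1)$ in place of $\Gamma$, and (20) holds for $v$ as well. On a bounded radial interval, exchanging $(v,q(t))$ and $(w,q(u))$ changes $v^2$, $\kappa v^2$ and $U$ by at most a constant times $|q(t)-q(u)|$. The time integral of this difference of charges is at most $Kx$.

Choose a constant $r_c\ge r_0$, and take $m$ small enough that $2r_c\le\ell$. We write $C_*$ for constants that may depend on $r_c$. Implied constants do not. Define

$$
h=\exp\Big(2\int_1^r\chi(r'/r_c)\,\kappa\,dr'\Big),\qquad I=\int\sigma_t\big(hv_r+\tfrac12h'v\big)\,dr .
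$$

By (11) and (13), $1\le h\lesssim r_c^{1/2}$. For $r\le r_c$, the multiplier is proportional to $S^{-1}\partial_r(\sigma/S)$. Dividing by the background solution in this way is a device from Ginzburg-Landau theory [16].

Using $\sigma_{tt}=v_{rr}-m^2v-f$ and integrating by parts gives

$$
\dot I=-\tfrac12\big[\dot q^2+v_r(t,1)^2\big]-\int M\,dr+\dot q\int\sigma_t\big(h_qv_r+\tfrac12h_q'v-hS_{rq}-\tfrac12h'S_q\big)dr,
$$

$$
M=h'v_r^2-\tfrac14h'''v^2+h'\big(\tfrac12vf-U\big)-hU' .
$$

By the energy bound and Lemma 1, $|I|\le C_*$ and the last term in $\dot I$ is at most $C_*|\dot q|$. Therefore $\iint M\le C_*$. We bound $M$ from below in three regions.

*The region $r\le r_c$.* Here

$$
h'=2\kappa h,\qquad h'''=(24\kappa^3-16\kappa B-2B')h,\qquad B'=-\Big(\kappa+\frac1r\Big)\sum_j\frac{2jg_jS^{2j}}{r^{2j}} .
$$

Inserting these and the homogeneity relation $(v\partial_v+S\partial_S)U_j=(2j+2)U_j$ gives

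$$
\frac Mh=2\kappa v_r^2+2\kappa(2B-3\kappa^2)v^2+\Big(\kappa+\frac1r\Big)\sum_j\frac{2jg_j}{r^{2j}}\Big(U_j-\tfrac12S^{2j}v^2\Big).
$$

The sum is non-negative, whatever the size of the couplings. By (11), $2B-3\kappa^2\ge-m^2$. Thus $M\ge2h\kappa(v_r^2-m^2v^2)$. By (21), the negative part integrates to at most $C_*m^2(1+\mathcal E_{2r_c})$.

*The region $r_c\le r\le2r_c$.* The equation $\kappa'=\kappa^2-B$ and the formula for $B'$ give $|\partial_r^i\kappa|\lesssim r^{-1-i}$ for $i\le2$. Since $h'\ge0$, the negative part of $M$ is $O\big(r_c^{1/2}(v^2/r^3+U/r)\big)$. By (21), its integral is at most $C_*+O(\mathcal E_{2r_c}/r_c)$.

*The region $r\ge2r_c$.* Here $M=-hU'$. This is non-negative for $r\le\ell$. By (20), its negative part beyond $\ell$ integrates to at most $C_*$.

Finally, $\kappa$ decreases with $r$ and $v(t,1)=0$, so $\kappa v^2\le r_0\int_1^r\kappa v_r^2\,dr'$ for $r\le r_0$. In this layer the fields are bounded and $D\lesssim\kappa v^2$. Combining the three regions with (22),

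$$
\mathcal L\lesssim1+\iint_{r\le r_0}\kappa v_r^2\lesssim C_*+\big(r_c^{-1}+C_*m^2\big)\mathcal L .
$$

The quantity $\mathcal L$ is finite because $T$ is. Choosing first $r_c$ large and then $m$ small gives $\mathcal L\lesssim1$. Since $\rho^{1/2}b(\rho)^2\ge1$, we conclude that

$$
\mathcal E_\rho\lesssim\rho^{1/2}b(\rho)^2\qquad(1\le\rho\le\ell). \tag{23}
$$

### 4.5 Propagation to large distances

*End of the proof of Proposition 1.* For $r\le\ell$, write $w(u,r)$ as a sum of integrals of $\eta$ over $[\rho_i/2,\rho_i]\cap[1,\infty)$, where $\rho_i=2^{-i}r\ge1$. By (23), each term is $O(b(\rho_i))$ uniformly in $u$ and has $L^2$ norm $O(b(\rho_i)\rho_i^{1/2})$. Interpolation gives

$$
\|w(r)\|_p\lesssim\sum_ib(\rho_i)\rho_i^{1/p}.
$$

The sum is $O(b(r)r^{1/p})$ for $p=2,3$. By $b\lesssim\bar S$ and (13), it is $O(\bar S(r)r^{1/p})$ for each fixed finite $p\ge2$. Hölder's inequality gives $\|w^{2j+1}\|_2\le\|w\|_3\|w\|_{12j}^{2j}$, so

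$$
\|f(r)\|_2\lesssim\sum_j\frac{g_j}{r^{2j}}\big(\bar S^{2j}\|w\|_2+\|w^{2j+1}\|_2\big)\lesssim\bar\varepsilon\,b\,r^{-3/2}\qquad(r\le\ell).
$$

It remains to justify (19). By causality, $w$ agrees for $t\le T$ with the retarded solution of (15) whose right side is cut off at $T$. The Fourier transform of that solution is

$$
\int_1^\infty G\,(\tilde s-\tilde f)\,dr',\qquad G=e^{ikx_>}\frac{\sin kx_<}{k}. \tag{24}
$$

Here $x_<$ and $x_>$ are the smaller and larger of $x$ and $x'$. The wavenumber is continued from $\mathrm{Im}\,\omega>0$, so $\mathrm{Im}\,k\ge0$.

With $z=\min(r,r')$, we have $|G|\le\min(z,1/|k|)$. Since $|k|\ge\big||\omega|-m\big|$, the $L^\alpha(d\omega)$ norm of $G$ is $O(z^{1-1/\alpha})$ for $\alpha>1$, uniformly when $\alpha$ stays away from one. The Hausdorff-Young and Hölder inequalities now give

$$
\|w(r)\|_p\lesssim\int_1^\infty\Big(z^{1/p}\|s(r')\|_1+z^{1/2+1/p}\|f(r')\|_2\Big)dr' .
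$$

Let $r\ge\ell$. For $r'\le\ell$, the integrand is $O(\bar S(r')r'^{1/p-1})$, and by (13) its integral is $O(a\ell^{1/p})$. For $r'\ge\ell$, (16) and (20) give $\|s\|_1\lesssim mae^{-m(r'-\ell)}$ and $\|f\|_2\lesssim ar'^{-3/2}$. These contribute $O(ar^{1/p})$.

Thus $\|w(r)\|_p\le C_0ar^{1/p}$, with $C_0\ge1$ independent of $\Gamma$ and $T$. Fix $\Gamma=2C_0$, and then fix $m_0$. The smallest constant for which (19) holds is continuous in $T$ and vanishes at $T=0$. We have shown that it cannot lie in $(C_0,2C_0]$. Hence (19) holds for all $T$.

Letting $T\to\infty$ proves (17) for $r\le\ell$. For $r\ge\ell$ it follows from (20), since $\bar\varepsilon b$ is comparable to $\bar\varepsilon(\ell)a$ on $[\ell,1/m]$. ∎

*Proof of Theorem 1.* Formula (24) now holds without the time cutoff. Both $\|s\|_1$ and $\|f\|_2$ are integrable in $r$. By (12), the band-passed part of $S(r;q(u))$ decays exponentially with $r$. The limit (2) therefore exists in $L^2$ on each band, and

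$$
\mathcal A=-i\omega\int_1^\infty\frac{\sin kx}{k}\,(\tilde s-\tilde f)\,dr . \tag{25}
$$

For a smooth amplitude supported inside the band, (5) is the usual stationary phase formula [2, 3]. The linear propagation and the expression (5) both define maps from $L^2(d\omega)$ to $L^2(dt)$ that are bounded uniformly in $d$. For the first this is Plancherel's theorem, and for the second it follows from $|dt/d\Omega|=m^2d/k^3$. Part (i) follows by density.

The function $\psi$ satisfies $\psi''=m^2\psi+2i\omega\psi'$, with $\psi=0$ and $\psi'=1$ at $r=1$. Inserting $N=S''-m^2S$ in (4) and integrating by parts gives

$$
Z=2i\omega\int_1^\infty\psi\,S'\,dr .
$$

Since $\int|S_{rq}|\,dr=1$, this proves $|\partial_qZ|\le2\omega/k$. It also shows that the term containing $\tilde s$ in (25) is exactly $\mathcal A_0$.

Put $\rho=1/\Omega$. By Minkowski's inequality and Plancherel's theorem, the left side of (6) is bounded by a constant times

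$$
\rho^{-1/2}\int_1^\rho r\|f\|_2\,dr+\rho^{1/2}\int_\rho^\infty\|f\|_2\,dr .
$$

Now insert (17). For $r\le\rho$, (13) gives

$$
(\bar\varepsilon b)(r)\lesssim(\bar\varepsilon b)(\rho)\,(\rho/r)^{3/8}+g/r^2 .
$$

For $r\ge\rho$, monotonicity gives

$$
(\bar\varepsilon b)\big(\min\{r,1/m\}\big)\le\bar\varepsilon(\rho)\big[b(\rho)+\bar S(\rho)(mr)^{1/4}\big].
$$

The total is $O\big(\bar\varepsilon b+\bar\varepsilon\bar S(m\rho)^{1/4}+g\rho^{-1/2}\big)$, evaluated at $\rho$. With $\bar\varepsilon\le g$, this is (6). The last assertion follows from (13). ∎

### 4.6 Evaluation of the radiative charge

*Proof of Theorem 2.* Take $q>0$. For $r\le1/m$ and $r'\ge r$, (11) gives

$$
0\le1-e^{-m(r'-r)}\frac{S(r')^3}{S(r)^3}\le\min(1,4mr')+3\varepsilon(r)\ln\frac{r'}r\lesssim\big[\varepsilon(r)+(mr)^{1/4}\big]\Big(\frac{r'}r\Big)^{1/4}.
$$

Inserting this in (14), we find

$$
\kappa-m=\frac{g_1\mathcal Q^2}{r}\Big[1+O\big(\varepsilon+(mr)^{1/4}\big)\Big]+O\Big(\frac{\mathcal Q^2}{r^3}\sum_{j\ge2}g_jq^{2j-2}\Big). \tag{26}
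$$

Integrating $(\mathcal Q^{-2})'=2(\kappa-m)\mathcal Q^{-2}$ and using $\varepsilon\lesssim1/\ln(er)$ proves (8).

For (7), put $\rho=1+1/\omega$, $y=\omega x$ and $\nu=m/\omega\le1/2$. Multiplying (14) by $e^{mx}$ and integrating from $1$ to $\rho$ gives

$$
q-\mathcal Q(\rho)=\int_1^\infty\psi_0N\,dr,\qquad\psi_0=e^{-mx}\,\frac{e^{2m\min(x,1/\omega)}-1}{2m}.
$$

Since $N=\varepsilon S/r^2$,

$$
Z-\mathcal Q(\rho)=\int_0^\infty J_\nu(y)\,\frac{\varepsilon S}{(y+\omega)^2}\,dy,\qquad J_\nu=\omega(\psi_0-\psi).
$$

The explicit formulae for $\psi_0$ and $\psi$ show that

$$
J_0=\min(y,1)-e^{iy}\sin y,\qquad|J_\nu|\lesssim\min(y^2,1),\qquad|J_\nu-J_0|\lesssim\nu^{1/4}\min(y^2,y^{1/4}).
$$

We also have $\varepsilon S=g_1S^3+O(gq/r^2)$, and

$$
\big|(\varepsilon S)(r)-(\varepsilon S)(\rho)\big|\lesssim(\varepsilon S)(\rho)\,\zeta\,\max\Big(\frac r\rho,\frac\rho r\Big)^{1/4}+gq\,(r^{-2}+\rho^{-2}).
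$$

For $r\ge\rho$, this follows from the first estimate in this proof. For $r\le\rho$, it follows from $S(r)^3-S(\rho)^3\le3S(r)^3\int_r^\rho\kappa\,dr'$, together with (11) and (13) with $\theta=1/16$.

In the integral for $Z-\mathcal Q(\rho)$, replace successively $\varepsilon S$ by its value at $\rho$, $J_\nu$ by $J_0$, and $y+\omega$ by $y$. The resulting error is $O\big((\varepsilon S)(\rho)\,\zeta+gq\,\omega\ln(e/\omega)\big)$. The remaining integral is

$$
\int_0^\infty\frac{\min(y,1)-\tfrac12\sin2y-i\sin^2y}{y^2}\,dy=\lim_{y\to0}\big[\mathrm{Ci}(2y)-\ln y\big]-\frac{i\pi}2=\gamma+\ln2-\frac{i\pi}2 .
$$

Since $S(\rho)=e^{-\nu}\mathcal Q(\rho)$, Eq. (7) follows. ∎

## 5. Conclusions

We have shown that the inverse chirp persists to arbitrarily large distances even when the field near the star is strongly self-interacting, and we have computed the resulting signal. At frequency $\Omega$, the star radiates with the charge that remains after screening out to the radius $1/\Omega$. The robustness observed in [6] corresponds to the regime where this screening is weak. Stronger screening gives a frequency-dependent suppression of the kind seen in [5, 8].

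At strong quartic coupling the amplitude tends to the value (10). The detector strain is proportional to $\alpha_0\varphi$, where $\alpha_0$ is the linear matter coupling [2]. At a given scalar mass and distance, an observation in this regime therefore measures or bounds $\alpha_0/\sqrt{\lambda_1}$ without knowledge of the stellar charge. The spectral index of a rapid transition measures the running coupling independently of $\alpha_0$ and the distance.

These results concern the flat, vacuum, spherically symmetric exterior. They do not predict $q(t)$, and so do not decide whether a given star scalarises. The error bounds are mean-square bounds over octaves and are asymptotic in small $\omega_*R$ and $\Omega R$. Establishing their numerical accuracy for a particular star, including curvature and infalling matter, requires further work.
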